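\documentclass[10pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumptions}{Assumptions}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\brw}{\textsc{brw}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\title{Maximum displacement of critical centered branching random walks:\\ a short proof by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Lehéricy's theorem on critical centered branching random walks: under minimal moment assumptions, and with arbitrary dependence between siblings, the maximum displacement exceeds $r$ with probability asymptotic to $6\eta^2/(\sigma^2r^2)$. The tail is a fixed point of a monotone map, and we trap it between translates of functions $c/r^2$. The proof uses only almost sure extinction, a Taylor expansion and dominated convergence. The same comparison gives the limit law of the progeny conditioned on a large maximum.
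\end{abstract}

\tableofcontents

\section{Introduction}

In a \emph{branching random walk} (\brw), a population on the real line descends from one ancestor placed at the origin. Each individual is replaced in the next generation by a random family of children, whose positions relative to their parent form an independent copy of a fixed point process. The \brw{} is \emph{critical} when the mean number of children is one, and \emph{centered} when the sum of their displacements has mean zero. A non-degenerate critical population dies out, so there is a right-most position that it ever visits. We are concerned with the tail of this \emph{maximum displacement}.

For critical branching Brownian motion the tail solves an ordinary differential equation, and Sawyer and Fleischman \cite{SF} deduced that it decays like $r^{-2}$. For a \brw{} the differential equation becomes a nonlinear convolution equation. Lalley and Shao \cite{LS15} obtained the equivalent $6\eta^2/(\sigma^2r^2)$, where $\sigma^2$ and $\eta^2$ are the variances of the offspring number and of the displacement. They assumed that these two variables are independent, with moments of order $3$ and $4+\varepsilon$. Their method is to write a discrete Feynman--Kac formula, extract subsequential limits of the rescaled tail, and identify them through Donsker's theorem.

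Several extensions followed. The same method handles offspring distributions with a stable tail, for branching Lévy processes \cite{HJRS} and for the \brw{} \cite{Zhang}. Aurillard and Mourichoux \cite{AM} treat all stable domains of attraction, with i.i.d.\ displacements, starting from a scaling limit theorem for discrete snakes. Hou and Zhu \cite{HZ} work in $\R^d$, with the displacement independent of the offspring number, and pass to the limit in an integral equation to reach super-Brownian motion.

The closest work is that of Lehéricy \cite{Leh}, who allows an arbitrary reproduction point process under minimal moment assumptions. His proof follows the plan of \cite{LS15}. At this level of generality it also needs Palm measures, an approximate martingale with a controlled remainder, and a continuity estimate for the tail.

This article proves the tail estimate of \cite{Leh}, under the same assumptions, with no scaling limit and no martingale (Theorem \ref{th:tail}). We check that $c/r^2$ is, for large $r$, a supersolution of the convolution equation if $c>6\eta^2/\sigma^2$ and a subsolution if $c<6\eta^2/\sigma^2$. A translation then takes care of small $r$. Comparison with explicit sub- and supersolutions is a classical technique. In neighboring problems it was used by Bérard and Gouéré \cite{BG} for the convolution equation of a killed supercritical \brw, and by Lalley and Shao \cite{LS16} to bound the maximum of a critical branching stable process. Our contribution is to observe that here it gives the exact constant, and does so under minimal assumptions.

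Section \ref{sec:tail} contains the whole proof of Theorem \ref{th:tail}. The last two sections are complements, which deal with the other three theorems of \cite{Leh}. Section \ref{sec:volume} applies the same comparison to the total progeny. Section \ref{sec:local} deduces the local estimates, and corrects the limit in one of them.

\section{Main results}

\subsection{Preliminaries}

\paragraph{Decorated branching random walk.}
We work with the model of \cite{Leh}. A \emph{reproduction scheme} consists of a finite point process $\chi=\sum_{i=1}^N\delta_{X_i}$ on $\R$, a \emph{decoration} $\Lambda\geq\max(0,X_1,\dots,X_N)$ and a \emph{weight} $D\geq0$. Their joint distribution is arbitrary. Every individual $v$ receives an independent copy $(\chi^{(v)},\Lambda^{(v)},D_v)$ of the scheme. The ancestor is at $0$, and if $v$ is at $X_v$ then its children are at the atoms of $\chi^{(v)}$ translated by $X_v$. Let $T$ be the genealogical tree and $|v|$ the generation of $v$. We set
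\[ \Lambda_v=X_v+\Lambda^{(v)},\qquad M=\sup_{v\in T}\Lambda_v,\qquad V=\sum_{v\in T}D_v . \]

\paragraph{Extinction.}
A Bienaymé--Galton--Watson tree whose offspring distribution has mean $1$ and positive variance is almost surely finite \cite[Section I.5]{AN}. This is the only fact about branching processes that we import.

\subsection{Statement of the theorems}

The following hypotheses are those of \cite{Leh}.

\begin{assumptions}\label{assum}
\leavevmode
\begin{enumerate}
\item $\E[N]=1$,
\item $\E\big[\sum_iX_i\big]=0$,
\item $\E[N(N-1)]=\sigma^2\in(0,\infty)$,
\item $\E\big[\sum_iX_i^2\big]=\eta^2\in(0,\infty)$,
\item $\P(\Lambda>r)=o(r^{-4})$ as $r\to\infty$,
\item $\E[D]=1$.
\end{enumerate}
\end{assumptions}

The weight, and hence point 6, plays no part in the main theorem. Throughout, we write
\[ c_*=\frac{6\eta^2}{\sigma^2}. \]

\begin{theorem}\label{th:tail}
Under Assumptions \ref{assum}, $\P(M>r)\sim c_*r^{-2}$ as $r\to\infty$.
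\end{theorem}

Replacing $\Lambda$ by $\max(0,X_1,\dots,X_N)$ preserves the assumptions and turns $M$ into $\sup_vX_v$.

\begin{corollary}
Under Assumptions \ref{assum}, $\P(\sup_{v\in T}X_v>r)\sim c_*r^{-2}$ as $r\to\infty$.
\end{corollary}

We now state the complements. For $t,r>0$, define
\begin{equation}\label{eq:F}
F_t(r)=c_*k^2\Big(\frac13+\frac1{\sinh^2(kr)}\Big),\qquad\text{where } k=\Big(\frac{\sigma^2t}{2\eta^4}\Big)^{1/4}.
\end{equation}
This function is familiar from the Brownian snake \cite{Delmas} and from distances in planar maps \cite{BDG}. Let $t(r,z)=2\eta^4z^4/(\sigma^2r^4)$ be the value of $t$ for which $kr=z$.

\begin{theorem}\label{th:volume}
Under Assumptions \ref{assum}, as $t\searrow0$ and $r\to\infty$ at arbitrary relative speeds,
\begin{equation}\label{eq:joint}
1-\E\big[\e^{-tV}\ind{M\leq r}\big]\sim F_t(r).
\end{equation}
In particular, for every $z>0$, as $r\to\infty$,
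\begin{align}
\E\big[\e^{-t(r,z)V}\,\big|\,M>r\big]&\longrightarrow\frac{z^2}{\sinh^2z},\label{eq:larger}\\
r^2\Big(1-\E\big[\e^{-t(r,z)V}\,\big|\,M\leq r\big]\Big)&\longrightarrow c_*\Big(\frac{z^2}{\sinh^2z}-1+\frac{z^2}3\Big).\label{eq:smaller}
\end{align}
\end{theorem}

The limits \eqref{eq:larger} and \eqref{eq:smaller} are those of \cite{Leh}, whose parameter is $\alpha=\sigma^2z^2/3$ and whose function $\psi$ equals $\frac32\sinh^{-2}(x/2)$.

\begin{theorem}\label{th:local}
Under Assumptions \ref{assum}, suppose that $\Lambda$ and the $X_i$ are integers, and that the mean measure of $\chi$ has maximal span $1$. Then, as $r\to\infty$ along the integers, $\P(M=r)\sim2c_*r^{-3}$, and for every $z>0$,
\begin{equation}\label{eq:equal}
\E\big[\e^{-t(r,z)V}\,\big|\,M=r\big]\longrightarrow\frac{z^3\cosh z}{\sinh^3z}.
\end{equation}
\end{theorem}

\begin{remark}
The October 2025 version of \cite{Leh} gives $z^2/\sinh^2z$ as the limit in \eqref{eq:equal} as well. The two limits cannot coincide. Given $M>r$, the ratio $M/r$ has limiting density $2s^{-3}$ on $(1,\infty)$. So if $L(z)$ is the limit in \eqref{eq:equal}, the limit in \eqref{eq:larger} is $\int_1^\infty2s^{-3}L(sz)\,ds$, which is smaller than $L(z)$ when $L$ is strictly decreasing.
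\end{remark}

\section{Proof of the tail estimate}\label{sec:tail}

Let $u(r)=\P(M>r)$. This function is non-increasing and equals $1$ on $(-\infty,0)$. It tends to $0$ at $+\infty$ because $T$ is almost surely finite. We need no other a priori information on $u$.

The proof has three steps. We write $u$ as a fixed point of a monotone map $\Phi$, which gives a comparison principle (Lemma \ref{lem:comparison}). We compute the effect of $\Phi$ on $c/r^2$ (Lemma \ref{lem:expansion}). We then compare $u$ with translates of $c/r^2$. Unlike in \cite{LS15,Leh}, only an explicit function is ever expanded, so the regularity of $u$ is not an issue.

\subsection{The Markov property and the comparison principle}

For a Borel function $f:\R\to[0,1]$, define
\begin{equation}\label{eq:Phi}
\Phi f(r)=1-\E\Big[\ind{\Lambda\leq r}\prod_{i=1}^N\big(1-f(r-X_i)\big)\Big].
\end{equation}
If $f\leq g$ then $\Phi f\leq\Phi g$. Conditioning on the reproduction of the ancestor gives $\Phi u=u$.

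\begin{lemma}\label{lem:comparison}
Let $f:\R\to[0,1]$ be Borel. If $f\geq\min(u,\Phi f)$ on $\R$, then $f\geq u$. If $f\leq\max(u,\Phi f)$ on $\R$, then $f\leq u$.
\end{lemma}

\begin{proof}
Iterate $\Phi$ from the constant functions $0$ and $1$. By induction, conditioning again on the reproduction of the ancestor,
\begin{align*}
1-\Phi^n0(r)&=\P\big(\Lambda_v\leq r\text{ whenever }|v|<n\big),\\
1-\Phi^n1(r)&=\P\big(\Lambda_v\leq r\text{ whenever }|v|<n,\text{ and generation $n$ is empty}\big).
\end{align*}
Thus $\Phi^n0\leq u\leq\Phi^n1$, and both sequences converge pointwise to $u$ since $T$ is almost surely finite.

In the first case, $\Phi^n0\leq f$ implies $\Phi^{n+1}0\leq\min(u,\Phi f)\leq f$. In the second case, $\Phi^n1\geq f$ implies $\Phi^{n+1}1\geq\max(u,\Phi f)\geq f$. Both inductions start trivially at $n=0$, and we let $n\to\infty$.
\end{proof}

\subsection{The test functions}

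For $c>0$, let $f_c(r)=\min(1,c/r^2)$ if $r>0$, and $f_c(r)=1$ if $r\leq0$.

\begin{lemma}\label{lem:expansion}
As $r\to\infty$,
\[ r^4\big(\Phi f_c(r)-f_c(r)\big)\longrightarrow3\eta^2c-\frac{\sigma^2c^2}2=\frac{\sigma^2c}2\,(c_*-c). \]
\end{lemma}

\begin{proof}
Let $h(x)=\max(1-x,\frac12)^{-2}$, so that $0\leq h\leq4$. For $r\geq2\sqrt c$, set
\[ p_i=cr^{-2}h(X_i/r)\in[0,1]. \]
On the event $\{\Lambda\leq r/2\}$ all the $X_i$ are at most $r/2$, hence $f_c(r-X_i)=p_i$. The complementary event has probability $o(r^{-4})$, so
\begin{equation}\label{eq:truncate}
\Phi f_c(r)=\E\Big[1-\prod_i(1-p_i)\Big]+o(r^{-4}).
\end{equation}
The telescoping identity $1-\prod_j(1-p_j)=\sum_jp_j\prod_{i<j}(1-p_i)$, used twice, gives
\begin{equation}\label{eq:Q}
1-\prod_i(1-p_i)=\sum_ip_i-Q,\qquad\text{where } Q=\sum_{i<j}p_ip_j\prod_{\ell<i}(1-p_\ell).
\end{equation}

The function $h$ is bounded, and $h(x)=1+2x+3x^2+o(x^2)$ as $x\to0$. Hence there is a constant $K$ such that $|h(x)-1-2x|\leq Kx^2$ for every $x\in\R$. By points 1 and 2 of Assumptions \ref{assum}, and then dominated convergence with the integrable bound $K\sum_iX_i^2$,
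\[ r^4\Big(\E\Big[\sum_ip_i\Big]-\frac c{r^2}\Big)=c\,\E\Big[\sum_ir^2\Big(h\Big(\frac{X_i}r\Big)-1-\frac{2X_i}r\Big)\Big]\longrightarrow3\eta^2c . \]

Next, $r^2p_i\to c$ for each $i$, so $r^4Q\to c^2N(N-1)/2$ almost surely. Since $0\leq r^4Q\leq16c^2N^2$, dominated convergence gives $r^4\E[Q]\to\sigma^2c^2/2$. Inserting the two limits in \eqref{eq:truncate} and \eqref{eq:Q} proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{th:tail}}\label{sec:conclusion}

Fix $c>0$ and $a\in\R$, and let $g(r)=f_c(r-a)$. The formulas \eqref{eq:Phi} for $\Phi g(r)$ and $\Phi f_c(r-a)$ differ only in their indicators, which are $\ind{\Lambda\leq r}$ and $\ind{\Lambda\leq r-a}$ respectively. Therefore
\begin{equation}\label{eq:shift}
\Phi g(r)\leq\Phi f_c(r-a)\ \text{ if }a\geq0,\qquad\Phi g(r)\geq\Phi f_c(r-a)\ \text{ if }a\leq0 .
\end{equation}

\paragraph{Lower bound.}
Let $c<c_*$. By Lemma \ref{lem:expansion} there is $b>0$ such that $\Phi f_c\geq f_c$ on $[b,\infty)$. Take $g(r)=f_c(r+b)$.
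\begin{itemize}
\item If $r<0$, then $g(r)\leq1=u(r)$.
\item If $r\geq0$, then $g(r)\leq\Phi f_c(r+b)\leq\Phi g(r)$ by \eqref{eq:shift}.
\end{itemize}
Lemma \ref{lem:comparison} gives $u\geq g$, hence $\liminf_{r\to\infty}r^2u(r)\geq c$.

\paragraph{Upper bound.}
Let $c>c_*$. By Lemma \ref{lem:expansion} there is $b>0$ such that $\Phi f_c\leq f_c$ on $[b,\infty)$. Since $u$ tends to $0$, we can choose $a\geq0$ with $u(a)\leq f_c(b)$. Take $g(r)=f_c(r-a)$.
\begin{itemize}
\item If $r\leq a$, then $g(r)=1\geq u(r)$.
\item If $a\leq r\leq a+b$, then $g(r)\geq f_c(b)\geq u(a)\geq u(r)$.
\item If $r\geq a+b$, then $g(r)\geq\Phi f_c(r-a)\geq\Phi g(r)$ by \eqref{eq:shift}.
\end{itemize}
Lemma \ref{lem:comparison} gives $u\leq g$, hence $\limsup_{r\to\infty}r^2u(r)\leq c$.

\medskip
Letting $c\to c_*$ in both bounds proves Theorem \ref{th:tail}.\qed

\section{On the volume}\label{sec:volume}

We prove Theorem \ref{th:volume} by repeating Section \ref{sec:tail} with $c/r^2$ replaced by multiples of $F_t$. From now on, $K$ is a constant that may change from line to line and does not depend on $t$ or $r$.

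For $t\geq0$, set
\[ u_t(r)=1-\E\big[\e^{-tV}\ind{M\leq r}\big],\qquad\Phi_tf(r)=1-\E\Big[\e^{-tD}\ind{\Lambda\leq r}\prod_i\big(1-f(r-X_i)\big)\Big]. \]
Then $\Phi_tu_t=u_t$, and $u_t$ is non-increasing and equals $1$ on $(-\infty,0)$. Lemma \ref{lem:comparison} holds for $(u_t,\Phi_t)$: in its proof, the two probabilities become the expectations of $\exp(-t\sum_{|v|<n}D_v)$ on the same events. The inequalities \eqref{eq:shift} also hold for $\Phi_t$ and any test function.

\subsection{The test functions}

We use three properties of \eqref{eq:F}, valid for all $t,r>0$:
\begin{gather}
\eta^2F_t''=\sigma^2F_t^2-2t,\label{eq:ode}\\
K^{-1}(k^2+r^{-2})\leq F_t(r)\leq K(k^2+r^{-2}),\label{eq:size}\\
0\leq-F_t'(r)\leq2(k+r^{-1})F_t(r).\label{eq:slope}
\end{gather}
The first holds because $y=\sinh^{-2}$ satisfies $y''=6y^2+4y$. The second holds because $(\frac13+\sinh^{-2}x)/(1+x^{-2})$ has positive limits at $0$ and $\infty$. The third follows from $\coth x\leq1+1/x$.

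In this subsection and the proof of \eqref{eq:joint}, limits are taken as $(t,r)\to(0,\infty)$. By \eqref{eq:slope},
\begin{equation}\label{eq:flat}
F_t(r+x)/F_t(r)\longrightarrow1\quad\text{uniformly for $x$ in bounded sets.}
\end{equation}
Fix $\lambda>0$. Let $f_{\lambda,t}=\min(1,\lambda F_t)$ on $(0,\infty)$ and $f_{\lambda,t}=1$ on $(-\infty,0]$.

\begin{lemma}\label{lem:expansion-t}
As $(t,r)\to(0,\infty)$,
\[ \Phi_tf_{\lambda,t}(r)-f_{\lambda,t}(r)=(1-\lambda)\Big(\frac{\lambda\sigma^2}2F_t(r)^2+t\Big)+o\big(F_t(r)^2\big). \]
\end{lemma}

\begin{proof}
Write $\varepsilon=F_t(r)$. By \eqref{eq:size}, $\varepsilon\to0$, both $t$ and $r^{-4}$ are $O(\varepsilon^2)$, and $F_t\leq K\varepsilon$ on $[r/2,\infty)$. Then \eqref{eq:ode} gives $|F_t''|\leq K\varepsilon^2$ on $[r/2,\infty)$, and \eqref{eq:slope} gives $|F_t'(r)|\leq K\varepsilon^{3/2}$.

Let $p(x)=\lambda F_t(\max(r-x,r/2))$, which is at most $K\varepsilon$ and so eventually at most $1$. Set $p_i=p(X_i)$ and $\Pi=\prod_i(1-p_i)$, and define $Q$ by \eqref{eq:Q}. Discarding the event $\{\Lambda>r/2\}$ as in \eqref{eq:truncate},
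\[ \Phi_tf_{\lambda,t}(r)=\E\Big[\sum_ip_i\Big]-\E[Q]+\E\big[(1-\e^{-tD})\Pi\big]+o(\varepsilon^2). \]

Consider $\rho(x)=p(x)-p(0)-p'(0)x$. Taylor's formula gives $|\rho(x)|\leq K\varepsilon^2x^2$ for $x\leq r/2$. The bound extends to $x>r/2$, where $|\rho(x)|\leq|\rho(r/2)|+K\varepsilon^{3/2}x$ and $1\leq K\varepsilon^{1/2}x$. For fixed $x$, \eqref{eq:ode} and \eqref{eq:flat} give $\rho(x)=\frac\lambda2F_t''(r)x^2+o(\varepsilon^2)$. By dominated convergence,
\[ \E\Big[\sum_ip_i\Big]=\lambda F_t(r)+\frac{\lambda\eta^2}2F_t''(r)+o(\varepsilon^2). \]

By \eqref{eq:flat}, $p_i/\varepsilon\to\lambda$ for each $i$. Since $0\leq Q\leq K\varepsilon^2N^2$, we get $\E[Q]=\frac12\lambda^2\sigma^2\varepsilon^2+o(\varepsilon^2)$. Finally, $t^{-1}(1-\e^{-tD})\Pi$ lies in $[0,D]$ and tends to $D$, so the third expectation is $t+o(t)$. We add the three terms and use \eqref{eq:ode}.
\end{proof}

\subsection{Proof of Theorem \ref{th:volume}}

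Let $\lambda\neq1$. By Lemma \ref{lem:expansion-t} there are $b,t_0>0$ such that $\Phi_tf_{\lambda,t}-f_{\lambda,t}$ has the sign of $1-\lambda$ on $[b,\infty)$ for every $t\in(0,t_0]$.

If $\lambda<1$, the lower bound of Section \ref{sec:conclusion} applies word for word, and gives $u_t(r)\geq f_{\lambda,t}(r+b)$ for all $r$ and all $t\in(0,t_0]$.

If $\lambda>1$, then $\inf_{t>0}f_{\lambda,t}(b)>0$ by \eqref{eq:size}, while $u_t(a)\leq u(a)+\E[1-\e^{-tV}]$. As $V$ is almost surely finite, we can choose $a\geq0$ and decrease $t_0$ so that $u_t(a)\leq f_{\lambda,t}(b)$ for every $t\in(0,t_0]$. The upper bound of Section \ref{sec:conclusion} then gives $u_t(r)\leq f_{\lambda,t}(r-a)$ for all $r$ and all such $t$.

Using \eqref{eq:flat} and letting $\lambda\to1$ proves \eqref{eq:joint}. Sending $r\to\infty$ first in \eqref{eq:joint} shows that $u_t(\infty):=\E[1-\e^{-tV}]\sim c_*k^2/3$ as $t\to0$. Now take $t=t(r,z)$. The left-hand sides of \eqref{eq:larger} and \eqref{eq:smaller} are respectively
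\[ \frac{u_t(r)-u_t(\infty)}{u(r)}\qquad\text{and}\qquad r^2\,\frac{u_t(r)-u(r)}{1-u(r)} . \]
Their limits follow from $r^2u_t(r)\to c_*(z^2/3+z^2/\sinh^2z)$, $r^2u_t(\infty)\to c_*z^2/3$ and $r^2u(r)\to c_*$.\qed

\section{The supremum at a given value}\label{sec:local}

We prove Theorem \ref{th:local}. The idea is taken from \cite[Section 4]{Leh}: the point masses of $M$ vary slowly because a random walk is likely to hit a nearby point, so the tail estimate can be differentiated.

\subsection{Hitting a point}

Let $\mu(y)=\E[\chi(\{y\})]$. This is a probability on $\Z$ with mean $0$, variance $\eta^2$ and maximal span $1$. Let $(U_j)_{j\geq0}$ be the random walk from $0$ with step distribution $\mu$, and let $\tau_w$ be its hitting time of $w$. Gnedenko's local limit theorem \cite[\S49]{GK} states that, as $j\to\infty$,
\[ \sup_{w\in\Z}\Big|\eta\sqrt{2\pi j}\;\P(U_j=w)-\e^{-w^2/(2\eta^2j)}\Big|\longrightarrow0 . \]
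If $G_n(w)=\sum_{j\leq n}\P(U_j=w)$, the Markov property gives $\P(\tau_w\leq n)\geq G_n(w)/G_n(0)$. Summing the local limit theorem over $j$, we obtain
\begin{equation}\label{eq:hit}
\liminf_{n\to\infty}\ \inf_{|w|\leq\beta\sqrt n}\P(\tau_w\leq n)\geq\int_0^1\frac{\e^{-\beta^2/(2\eta^2s)}}{2\sqrt s}\,ds\xrightarrow[\beta\to0]{}1 .
\end{equation}

\subsection{Proof of Theorem \ref{th:local}}

Fix $z\geq0$, let $r$ be a large integer and $t=t(r,z)$. Constants may now depend on $z$. For $x\in\Z$, set
\[ m(x)=\E\big[\e^{-tV}\ind{M=x}\big]=u_t(x-1)-u_t(x). \]
Let $\delta=u_t(r/4-1)$, which is $O(r^{-2})$ by Theorems \ref{th:tail} and \ref{th:volume}, and let $W=\e^{-tD}\ind{\Lambda\leq r/4}(1-\delta)^N$.

For $x\geq r/2$, write $m(x)=\Phi_tu_t(x-1)-\Phi_tu_t(x)$ as a single expectation. Its integrand is non-negative, so we may restrict it to $\{\Lambda\leq r/4\}$ to get a lower bound. On this event we use $\prod_i(a_i+b_i)-\prod_ia_i\geq\sum_jb_j\prod_{i\neq j}a_i$, with $a_i=1-u_t(x-1-X_i)\geq1-\delta$ and $b_i=m(x-X_i)$. This gives
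\begin{equation}\label{eq:super}
m(x)\geq\sum_{y\in\Z}\nu(y)\,m(x-y),\qquad\text{where }\nu(y)=\E\big[W\chi(\{y\})\big]\leq\mu(y).
\end{equation}
By the Cauchy--Schwarz inequality and $(1-\e^{-tD})^2\leq tD$,
\[ 1-\nu(\Z)=\E[N(1-W)]\leq\E[N^2]^{1/2}\big(t^{1/2}+\P(\Lambda>r/4)^{1/2}\big)+\delta\,\E[N^2]\leq Kr^{-2}. \]

Kill the walk $U$ with probability $1-\nu(y)/\mu(y)$ whenever it makes a step $y$, and let $x,x'\geq r$ be integers. By \eqref{eq:super}, the process $m(x-U_j)$, set to $0$ once the walk is killed, is a bounded supermartingale until $x-U_j$ drops below $r/2$. Within $n$ steps, killing has probability at most $Kn/r^2$. So does dropping below $r/2$, by Kolmogorov's inequality. Optional stopping therefore gives
\[ m(x)\geq m(x')\big(\P(\tau_{x-x'}\leq n)-Kn/r^2\big). \]
Given $\gamma\in(0,\frac12)$, take $n=\lfloor\gamma r^2/K\rfloor$. By \eqref{eq:hit}, for every small enough $\theta>0$ and then every large enough $r$,
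\[ m(x)\geq(1-2\gamma)\,m(x')\qquad\text{for all integers }x,x'\in[r,(1+\theta)r]. \]
Hence $\lfloor\theta r\rfloor m(r)$ is within a factor $(1-2\gamma)^{\pm1}$ of
\[ \sum_{r<x\leq(1+\theta)r}m(x)=u_t(r)-u_t\big((1+\theta)r\big)\sim\frac{c_*}{r^2}\big(H(1)-H(1+\theta)\big). \]
Here $H(s)=z^2/\sinh^2(sz)$ if $z>0$, by Theorem \ref{th:volume}, and $H(s)=s^{-2}$ if $z=0$, by Theorem \ref{th:tail}. Letting $r\to\infty$, then $\theta\to0$, then $\gamma\to0$, we find $r^3m(r)\to-c_*H'(1)$. This limit is $2c_*$ if $z=0$ and $2c_*z^3\cosh z/\sinh^3z$ if $z>0$, which gives both claims.\qed

\end{document}
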